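\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Col}{{\rm Col}}
\newcommand{\Par}{{\rm Par}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\zed}{{\mathbb Z}}
\newcommand{\que}{{\mathbb Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\centerline{\bf A short proof of cellularity for endomorphism algebras}
\centerline{\bf of Young permutation modules}

\bigskip

\centerline{Claude. Autonomous unpublished manuscript}

\section*{Abstract}

Let $\Gamma$ be a finite $\Sym(n)$-set whose point stabilisers are conjugates of Young subgroups. Donkin has deduced, from Green's analysis of the integral Schur algebra, that $\End_{\Sym(n)}(\zed\Gamma)$ is cellular. We give a short proof from first principles. A codeterminant becomes an operator of rank one when it is multiplied by the column antisymmetriser of its own shape. With the help of a count, both the basis property and the cellular multiplication rule can be read off from this. No straightening law and no previously known cellular basis is used.

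\section{Introduction}

Throughout, $n$ is a positive integer and $G$ is the symmetric group $\Sym(n)$. As in \cite{D}, a finite $G$-set $\Gamma$ is called a Young $\Sym(n)$-set if the stabiliser of each of its points is conjugate to a Young subgroup $\Sym(\lambda)$, for some partition $\lambda$ of $n$. The main result of that paper, \cite[Theorem 6.3]{D}, is that $\End_G(\zed\Gamma)$ is cellular in the sense of Graham and Lehrer, \cite{GL}. The involution is transposition of matrices, and the cells are labelled by the partitions which dominate the type of some orbit. Our purpose is to give a short, self-contained proof of this, see Theorem 4.2. Cellularity over any commutative ring follows, as do the criterion for quasi-heredity, Theorem 4.4, and the application to tensor powers, Proposition 5.1.

The earlier proofs known to us transfer the structure from another algebra. Donkin starts from Green's basis of codeterminants for the Schur algebra, \cite{Green}. He extracts a torsion-freeness property, compares ranks with characteristic zero for a larger $G$-set, and then truncates by an idempotent. More quickly, one may write $\End_G(\zed\Gamma)$ as $eSe$, for a Schur algebra $S$ and an idempotent $e$ fixed by the involution, and apply \cite[Proposition 4.3]{KX1}. All the work then lies in the cellularity of $S$. This is obtained by straightening codeterminants, \cite{Woodcock}, or by lifting a cellular basis of the group algebra: either that of Murphy, \cite{Murphy}, as in \cite{DJM} and \cite[Chapter 4]{Mathas}, or that of Kazhdan and Lusztig. For these routes see \cite[Section 6]{DD}, and for a recent use of truncation see \cite{GP}.

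We work with $\Gamma$ itself and never rewrite a non-standard element in terms of standard ones. Instead we write down integer-valued linear forms on $\End_G(\zed\Gamma)$ which pair unitriangularly with the proposed basis. Since that set has the right size, it is a basis over $\zed$. The same forms then compute the coefficients in the multiplication rule, so that this needs no separate theory. The proof uses neither the representation theory of $G$ in characteristic zero nor reduction modulo primes.

The basis is not new: it consists of Green's codeterminants, which are also the semistandard basis elements of \cite{DJM} at $q=1$. The three lemmas are classical as well. Lemma 2.1 is the familiar property of column antisymmetrisers, \cite[Section 4]{James}. Lemma 2.2 is Knuth's identity, \cite{Knuth}. Lemma 3.1 is a form of the independence of semistandard homomorphisms, \cite[Section 13]{James}, and its matrix is essentially that of D\'esarm\'enien, cf.\ \cite{Stokke}. Triangular pairings between row and column symmetrisations are also well known in the theory of bideterminants, \cite{DKR}, and in that of the Murphy bases, for which see \cite{Murphy} and \cite[Section 6.8]{Grinberg}. What we contribute is the direct passage, in Section 4, from these elementary facts to the whole cell structure. All three lemmas are proved below, so that Theorem 4.2 rests on no quoted result.

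\section{Preliminaries}

Let $\Par(n)$ be the set of partitions of $n$, with the dominance order $\trianglelefteq$. For $\mu\in\Par(n)$ let $X(\mu)$ be the set of \emph{words of content $\mu$}, i.e.\ the maps $x$ from $\{1,\ldots,n\}$ to the positive integers which take the value $i$ exactly $\mu_i$ times, for each $i$. With the action $gx=x\circ g^{-1}$ this is a $G$-set isomorphic to $G/\Sym(\mu)$. We put $M(\mu)=\zed X(\mu)$.

Every permutation module $\zed X$ carries the $G$-invariant bilinear form $\la\ ,\ \ra$ for which $X$ is orthonormal. So a $G$-homomorphism $f$ between permutation modules has an adjoint $f^*$. This is again a $G$-homomorphism, and its matrix is the transpose of that of $f$.

Let $\lambda\in\Par(n)$. We number the nodes of the diagram of $\lambda$ from $1$ to $n$ along successive rows. Any word, whatever its content, may then be read as a filling of this diagram. It is \emph{$\lambda$-semistandard} if its entries increase weakly along rows and strictly down columns. The number of $\lambda$-semistandard words of content $\mu$ is denoted $K_{\lambda\mu}$. Let $z_\lambda\in X(\lambda)$ be the word with entry $i$ throughout row $i$. Its stabiliser is the row group $\Sym(\lambda)$. We write $\Col(\lambda)$ for the column group and put
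$$\kappa_\lambda=\sum_{c\in\Col(\lambda)}\sgn(c)\,c,\qquad e_\lambda=\kappa_\lambda z_\lambda\in M(\lambda).$$
As an operator on permutation modules, $\kappa_\lambda$ is self-adjoint and commutes with all $G$-homomorphisms.

\begin{lemma} Let $\lambda,\mu\in\Par(n)$.

(i) Unless $\mu\trianglelefteq\lambda$, we have $\kappa_\lambda M(\mu)=0$ and $K_{\lambda\mu}=0$.

(ii) For $m\in M(\lambda)$ we have $\kappa_\lambda m=\la m,e_\lambda\ra e_\lambda$.
\end{lemma}

\begin{proof} Read $x\in X(\mu)$ as a filling of $\lambda$. If some column has a repeated entry then $x$ is not semistandard. Also $x$ is fixed by a transposition in $\Col(\lambda)$, so that $\kappa_\lambda x=0$. If in addition $\mu=\lambda$ then $\la x,e_\lambda\ra=\la\kappa_\lambda x,z_\lambda\ra=0$.

Otherwise, sort each column into increasing order. The entries not exceeding $i$ now lie in the first $i$ rows, for every $i$, and so $\mu\trianglelefteq\lambda$. If $\mu=\lambda$ then they fill these rows, so the sorted word is $z_\lambda$. In that case $x=cz_\lambda$ for a unique $c\in\Col(\lambda)$, whence $\kappa_\lambda x=\sgn(c)e_\lambda$ and $\la x,e_\lambda\ra=\sgn(c)$.
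\end{proof}

The next lemma is the numerical content of the Robinson--Schensted--Knuth correspondence, \cite{Knuth}. A reader content to quote it may omit the proof, which follows Fomin, \cite{Fomin}.

\begin{lemma} For $\mu,\nu\in\Par(n)$, the number of matrices of non-negative integers with row sums $\mu_1,\mu_2,\ldots$ and column sums $\nu_1,\nu_2,\ldots$ is $\sum_{\lambda\in\Par(n)}K_{\lambda\mu}K_{\lambda\nu}$.
\end{lemma}

\begin{proof} For partitions of any size write $\alpha\prec\sigma$ if $\sigma_1\geq\alpha_1\geq\sigma_2\geq\alpha_2\geq\cdots$. On the free abelian group with the partitions as orthonormal basis, let $U_a$ send $\alpha$ to the sum of all $\sigma\succ\alpha$ of size $|\alpha|+a$, and let $D_a$ be its adjoint. (Both are zero for $a<0$.) For a sequence $\gamma=(\gamma_1,\ldots,\gamma_l)$ put $F_\gamma=U_{\gamma_l}\cdots U_{\gamma_1}\emptyset$. Building semistandard fillings one value at a time gives $F_\mu=\sum_\lambda K_{\lambda\mu}\lambda$.

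Fix partitions $\alpha,\beta$ and put $p_i=\max(\alpha_i,\beta_i)$, $q_i=\min(\alpha_i,\beta_i)$. Then $\sigma\succ\alpha,\beta$ means that $\sigma_1\geq p_1$ and $p_{i+1}\leq\sigma_{i+1}\leq q_i$ for all $i$, while $\tau\prec\alpha,\beta$ means that $p_{i+1}\leq\tau_i\leq q_i$ for all $i$. So the formulas $j=\sigma_1-p_1$ and $\tau_i=p_{i+1}+q_i-\sigma_{i+1}$ give a bijection from such $\sigma$ to such pairs $(\tau,j)$ with $j\geq0$, and $|\sigma|+|\tau|=|\alpha|+|\beta|+j$. Hence
$$D_bU_a=\sum_{j\geq0}U_{a-j}D_{b-j}.$$
Since $D_b\emptyset=0$ for $b\neq0$, it follows that $D_bF_\gamma=\sum F_{\gamma-\delta}$, summed over the sequences $\delta$ with $0\leq\delta_i\leq\gamma_i$ and $\sum_i\delta_i=b$. Thus $\la F_\mu,F_\nu\ra=\la D_{\nu_1}D_{\nu_2}\cdots F_\mu,\emptyset\ra$ counts the ways of writing $\mu$ as a sum of non-negative integer columns with totals $\nu_1,\nu_2,\ldots$, as required.
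\end{proof}

\section{Basic Constructions}

From now on $\Gamma$ is a Young $\Sym(n)$-set, $M=\zed\Gamma$ and $A=\End_G(M)$. We identify each orbit in $\Gamma$ with a copy of some $X(\mu)$, and write $\zeta(\Gamma)$ for the set of partitions $\mu$ which occur. Thus a point of $\Gamma$ is a word together with the name of its orbit. We put
$$\Lambda^+=\{\lambda\in\Par(n)\mid\lambda\trianglerighteq\mu\hbox{ for some }\mu\in\zeta(\Gamma)\}.$$
Let $N(\lambda)$ be the set of $\lambda$-semistandard points of $\Gamma$. By Lemma 2.1(i) it is empty unless $\lambda\in\Lambda^+$. To save on superscripts, an element of $N(\lambda)$ is understood to carry its shape $\lambda$ with it.

A matrix with rows and columns indexed by $\Gamma$ commutes with $G$ exactly when its entries are constant on the $G$-orbits in $\Gamma\times\Gamma$. So these orbits index a $\zed$-basis of $A$. The orbit of $(x,y)\in X(\mu)\times X(\nu)$ is determined by the matrix with entries $|x^{-1}(i)\cap y^{-1}(j)|$, and the matrices which arise are those of Lemma 2.2. Summing over all pairs of orbits in $\Gamma$ we get
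$${\rm rank}\,A=\sum_{\lambda\in\Lambda^+}|N(\lambda)|^2.\eqno{(1)}$$

For $s\in N(\lambda)$ let $\bar s\in M$ be the sum of the distinct points in the orbit $\Sym(\lambda)s$. As $\bar s$ is fixed by $\Sym(\lambda)$, there is a unique $G$-homomorphism $\theta_s:M(\lambda)\to M$ taking $z_\lambda$ to $\bar s$. We put
$$v_s=\theta_s(e_\lambda)=\kappa_\lambda\bar s.$$

\begin{lemma} For $\lambda\in\Lambda^+$ there are elements $y_t\in M$, $t\in N(\lambda)$, such that $\la v_s,y_t\ra=\delta_{st}$ for all $s,t\in N(\lambda)$.
\end{lemma}

\begin{proof} For $x\in\Gamma$ put $h(x)=\sum_{j=1}^n z_\lambda(j)x(j)$, the sum of the entries of $x$ weighted by their row numbers. Then $h$ is constant on $\Sym(\lambda)$-orbits. For $s,t\in N(\lambda)$ we have
$$\la v_s,t\ra=\la\bar s,\kappa_\lambda t\ra=\sum_{c\in\Col(\lambda)}\sgn(c)\la\bar s,ct\ra.$$
The term with $c=1$ is $\delta_{st}$, because a $\Sym(\lambda)$-orbit contains only one point with weakly increasing rows. For $c\neq1$ we have $h(ct)<h(t)$ by the rearrangement inequality, since the columns of $t$ are strictly increasing. So the corresponding term vanishes unless $h(s)<h(t)$. Hence, when $N(\lambda)$ is listed in order of increasing $h$, the integer matrix $B=(\la v_s,t\ra)$ is unitriangular. We take $y_t=\sum_{u\in N(\lambda)}(B^{-1})_{ut}\,u$.
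\end{proof}

\section{Cellularity of the endomorphism algebra}

We recall the definition from \cite{GL}, with the order reversed as in \cite{D}.

\begin{definition} A cell datum $(\Lambda^+,N,C,{}^*)$ for an algebra $A$ over a commutative ring $R$ consists of a partially ordered set $\Lambda^+$, finite sets $N(\lambda)$ for $\lambda\in\Lambda^+$, elements $C^\lambda_{s,t}\in A$ for $s,t\in N(\lambda)$, and a map ${}^*:A\to A$, subject to the following conditions.

(C1) The family of all $C^\lambda_{s,t}$ is an $R$-basis of $A$.

(C2) The map ${}^*$ is an $R$-linear anti-involution and $(C^\lambda_{s,t})^*=C^\lambda_{t,s}$.

(C3) For $a\in A$ there are scalars $r_a(u,s)$, not depending on $t$, such that $aC^\lambda_{s,t}-\sum_{u\in N(\lambda)}r_a(u,s)C^\lambda_{u,t}$ lies in the span of the basis elements of shapes greater than $\lambda$.

An algebra with a cell datum is called cellular.
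\end{definition}

We take $\Lambda^+$, ordered by dominance, and $N(\lambda)$ as in Section 3. We take ${}^*$ to be the adjoint and put
$$C^\lambda_{s,t}=\theta_s\theta_t^*\in A,\qquad s,t\in N(\lambda).$$
Then (C2) is clear.

For $\rho\in\Par(n)$ we have $C^\lambda_{s,t}\kappa_\rho=\theta_s\kappa_\rho\theta_t^*$, where the middle factor acts on $M(\lambda)$. Moreover $\la\theta_t^*m,e_\lambda\ra=\la m,v_t\ra$ for $m\in M$. So Lemma 2.1 gives
$$C^\lambda_{s,t}\kappa_\rho=0\ \hbox{ unless }\lambda\trianglelefteq\rho,\qquad\quad C^\lambda_{s,t}\kappa_\lambda m=\la m,v_t\ra v_s.\eqno{(1)}$$
For $\rho\in\Lambda^+$ and $u,w\in N(\rho)$ we define a linear form $\phi^\rho_{u,w}:A\to\zed$ by
$$\phi^\rho_{u,w}(a)=\la a\kappa_\rho y_w,y_u\ra.$$
By (1) and Lemma 3.1 we have
$$\phi^\rho_{u,w}(C^\lambda_{s,t})=0\ \hbox{ unless }\lambda\trianglelefteq\rho,\qquad\quad\phi^\lambda_{u,w}(C^\lambda_{s,t})=\delta_{su}\delta_{tw}.\eqno{(2)}$$

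\medskip

\noindent{\it Verification of (C1).} Choose any $\zed$-basis of $A$. Let $P$ be the integer matrix expressing the $C^\lambda_{s,t}$ in this basis, and let $Q$ be the integer matrix of values of the $\phi^\rho_{u,w}$ on this basis. Both are square, by Section 3, (1). The entries of $PQ$ are the numbers in (2), so $PQ$ is unitriangular when the shapes are listed compatibly with dominance. Hence $\det P=\pm1$, and the $C^\lambda_{s,t}$ form a $\zed$-basis of $A$.

\medskip

\noindent{\it Verification of (C3).} Let $a\in A$ and expand $b=aC^\lambda_{s,t}$ in this basis. Let $\rho$ be minimal among the shapes which occur with non-zero coefficient. By (2), the coefficient of $C^\rho_{u,w}$ in $b$ is $\phi^\rho_{u,w}(b)$. So $b\kappa_\rho\neq0$, and (1) gives $\lambda\trianglelefteq\rho$. Thus every shape which occurs dominates $\lambda$. By (2) again, the coefficient of $C^\lambda_{u,w}$ in $b$ is therefore
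$$\phi^\lambda_{u,w}(b)=\la aC^\lambda_{s,t}\kappa_\lambda y_w,y_u\ra=\delta_{tw}\la av_s,y_u\ra.$$
This is (C3), with $r_a(u,s)=\la av_s,y_u\ra$, which does not involve $t$.

\medskip

The proof of the following is now complete.

\begin{theorem} For every Young $\Sym(n)$-set $\Gamma$, the quadruple $(\Lambda^+,N,C,{}^*)$ is a cell datum for $\End_{\Sym(n)}(\zed\Gamma)$. Here $\Lambda^+$ may be ordered by dominance, and hence by any refinement of dominance.
\end{theorem}

For any commutative ring $R$ the orbits in $\Gamma\times\Gamma$ index an $R$-basis of $\End_G(R\Gamma)$. So this algebra is $R\otimes_\zed A$, and it inherits the cell datum.

\begin{remark} {\rm The argument also covers every cell datum constructed in \cite[Section 6]{D}. The set $\Lambda^+$ and the involution there are the same as ours, and a refinement $\leq$ of dominance is fixed. In place of the $\theta_s$ one has maps $d_1,\ldots,d_{n_\lambda}$ which form a basis of $\Hom_G(M(\lambda),M)$ modulo sums of maps factoring through the $M(\mu)$ with $\mu>\lambda$. The number $n_\lambda$ is the multiplicity in $\que\Gamma$ of the Specht module labelled by $\lambda$. By Young's rule, \cite[14.1]{James}, its multiplicity in $\que X(\mu)$ is $K_{\lambda\mu}$, and so $n_\lambda=|N(\lambda)|$.

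A map factoring through $M(\mu)$ with $\mu>\lambda$ kills $e_\lambda$, by Lemma 2.1(i). So each $v_s$ is an integral combination of the $d_i(e_\lambda)$, and the square matrix $(\la d_i(e_\lambda),y_t\ra)$ is invertible over $\zed$. Hence the $d_i(e_\lambda)$ have dual vectors, as in Lemma 3.1. This property and their number are all that we used about the $\theta_s$. The proof therefore applies unchanged to the elements $d_id_j^*$.}
\end{remark}

We turn to quasi-heredity over a field $k$ of characteristic $p>0$. Here the deduction is Donkin's, and we record it for completeness. A partition $\mu$ has a unique expansion $\mu=\sum_{i\geq0}p^i\mu(i)$ in partitions $\mu(i)$ whose consecutive entries differ by less than $p$. One says that $\mu$ \emph{$p$-dominates} $\lambda$ if $\lambda=\sum_{i\geq0}p^i\gamma(i)$ for some $n$-tuples $\gamma(i)$ of non-negative integers such that $\mu(i)$ dominates the decreasing rearrangement of $\gamma(i)$, for each $i$. This implies $\mu\trianglerighteq\lambda$. Three published results are needed.

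\medskip

(a) If $\lambda\trianglerighteq\mu$ then $K_{\lambda\mu}>0$, see \cite[Section 2.2]{Fulton}.

(b) A cellular $k$-algebra in which all $N(\lambda)$ are non-empty is quasi-hereditary if and only if it has exactly $|\Lambda^+|$ isomorphism classes of simple modules, see \cite[Remark 3.10]{GL} and \cite{KX2}.

(c) The indecomposable summands of $kX(\lambda)$ are, up to isomorphism, the Young modules $Y(\mu)$ for which $\mu$ $p$-dominates $\lambda$, and Young modules with different labels are not isomorphic, see \cite[Section 3]{DTilt}.

\medskip

The simple $\End_G(k\Gamma)$-modules correspond to the isomorphism classes of indecomposable summands of $k\Gamma$. By (c) they are labelled by those $\mu\in\Lambda^+$ which $p$-dominate a member of $\zeta(\Gamma)$. By (a) we may apply (b) to the cell datum of Theorem 4.2, and we recover \cite[Theorem 6.4]{D}.

\begin{theorem} Over a field $k$ of characteristic $p>0$, the algebra $\End_{\Sym(n)}(k\Gamma)$ is quasi-hereditary if and only if each partition which dominates a member of $\zeta(\Gamma)$ also $p$-dominates a member of $\zeta(\Gamma)$.
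\end{theorem}

\section{Example: Tensor Space}

Let $E$ be the natural permutation module of rank $n$ for $G$ over a commutative ring $R$, and let $r\geq1$. Then $E^{\otimes r}=R\Gamma$, where $\Gamma=\{1,\ldots,n\}^r$ with the diagonal action. The stabiliser of an $r$-tuple is the symmetric group on the values which it omits, so $\Gamma$ is a Young $\Sym(n)$-set. The members of $\zeta(\Gamma)$ are hooks, and the least of them is $(n-b,1^b)$, where $b=\min(r,n-1)$. A partition $\lambda$ of $n$ dominates this hook exactly when $\lambda_1\geq n-r$. Theorem 4.2 thus gives Donkin's answer, \cite[Proposition 7.2]{D}, to a question of Bowman, Doty and Martin.

\begin{proposition} The $R$-algebra $\End_{\Sym(n)}(E^{\otimes r})$ is cellular, with cells labelled by the partitions $\lambda$ of $n$ such that $\lambda_1\geq n-r$.
\end{proposition}

For instance, if $r=1$ and $n\geq2$ then the cell basis consists of the matrix with all entries $1$, of shape $(n)$, and the identity matrix, of shape $(n-1,1)$.

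\end{document}
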